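\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\loss}{loss}
\DeclareMathOperator{\gain}{gain}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\LP}{LP}
\newcommand{\mex}{\mu_{\mathrm{exp}}}
\newcommand{\msi}{\mu_{\mathrm{sink}}}
\newcommand{\mcl}{\mu_{\mathrm{clock}}}

\title{Solving $\sqrt2$-stable instances of Multiway Cut}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
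We study the Edge Multiway Cut problem in the stability model of Bilu and Linial. The best previous algorithm, due to Angelidakis, Makarychev and Makarychev, solves $(2-2/k)$-stable instances with $k$ terminals. It rests on the integrality of the CKR relaxation on such instances. We give a deterministic polynomial-time algorithm for $\sqrt2$-stable instances with any number of terminals. A refined form of the bound improves on $2-2/k$ for every $k\ge3$.

We also show that the earlier approach cannot reach any constant below $2$. The stability needed for the CKR relaxation to be integral is $2-\Theta(1/\sqrt k)$, which improves both the known upper bound and the known lower bound for large $k$. Finally, for every constant $\gamma<2$, a \emph{robust} algorithm for $\gamma$-stable instances would solve a constant-gap version of Uniform Sparsest Cut, which a recent preprint shows to be NP-hard.
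\end{abstract}

\section{Introduction}

An NP-hard problem may become tractable on inputs whose optimal solution is insensitive to noise in the data. Bilu and Linial~\cite{BL} turned this idea into a model, and Multiway Cut is one of the problems on which the model has been tested most thoroughly.

\begin{definition}[Edge Multiway Cut]
The input is a connected undirected graph $G=(V,E)$ with positive integer edge weights $w$, written in binary, and terminals $s_1,\dots,s_k\in V$. A multiway cut is a set of edges whose deletion leaves no two terminals in the same component. We seek a multiway cut of minimum weight.
\end{definition}

\begin{definition}[stability~\cite{BL}, robustness~\cite{MMV}]
Let $\gamma\ge1$. An instance is \emph{$\gamma$-stable} if one multiway cut $E^*$ is the unique optimum for all weights $w'$ with $w_e\le w'_e\le\gamma w_e$. A polynomial-time algorithm \emph{solves} $\gamma$-stable instances if it returns $E^*$ on each of them. It is \emph{robust} if, in addition, on every other instance it either returns an optimal cut or declares that the instance is not $\gamma$-stable.
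\end{definition}

\paragraph{Related work.}
Multiway Cut is APX-hard for $k\ge3$~\cite{DJPSY}. Its best approximation algorithms round the linear program of C\u{a}linescu, Karloff and Rabani~\cite{CKR}, known as the CKR relaxation; see~\cite{BHPZ,CM} for recent upper and lower bounds on its integrality gap.

Makarychev, Makarychev and Vijayaraghavan~\cite{MMV} proved that this relaxation is integral on $4$-stable instances. Angelidakis, Makarychev and Makarychev~\cite{AMM} lowered the bound to $2-2/k$; the result also appears in Chapter~6 of the thesis of Angelidakis~\cite{Thesis}. To our knowledge this has remained the best bound for any polynomial-time algorithm, robust or not. The same authors showed that integrality can fail for stability below $4/(3+\frac1{k-1})$, a quantity that tends to $4/3$. Lang, Sontag and Vijayaraghavan~\cite{LSV} carried the method over to Potts models, where they also obtain the factor $2$.

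The thesis asks where between $4/3$ and $2$ the CKR relaxation becomes integral. It also asks for a problem on which non-robust algorithms need less stability than robust ones~\cite[Chapter~11, problems 1 and 4]{Thesis}.

\paragraph{Our results.}
Let $\gamma_k$ be the positive root of $\gamma^2+\frac{\gamma}{k-1}=2$, that is,
\[
\gamma_k=\frac{\sqrt{8(k-1)^2+1}-1}{2(k-1)}\in(1,\sqrt2)\qquad(k\ge3).
\]

\begin{theorem}\label{thm:main}
There is a deterministic polynomial-time algorithm that solves $\gamma_k$-stable instances of Multiway Cut with $k\ge3$ terminals, where $k$ is part of the input. In particular, it solves all $\sqrt2$-stable instances.
\end{theorem}

The new bound is smaller than the old one for every $k\ge3$:
\begin{center}
\begin{tabular}{l|ccccc}
$k$ & $3$ & $4$ & $5$ & $10$ & $\to\infty$\\\hline
$2-2/k$ \cite{AMM} & $4/3$ & $1.5$ & $1.6$ & $1.8$ & $2$\\
$\gamma_k$ (rounded up) & $1.187$ & $1.258$ & $1.295$ & $1.360$ & $\sqrt2$
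\end{tabular}
\end{center}

Our algorithm does not solve the CKR relaxation, and it is not robust. The next two theorems explain why. The first determines, up to a constant factor, how far below $2$ the relaxation stays integral.

\begin{theorem}\label{thm:lp}\hfill
\begin{enumerate}
\item For $k\ge16$, the CKR relaxation of a $\bigl(2-\frac1{10\sqrt k}\bigr)$-stable instance has a unique optimal solution, and this solution is integral. Hence there is a robust algorithm for such instances.
\item For every $k\ge64$, there is a $\bigl(2-\frac7{\sqrt k}\bigr)$-stable instance whose CKR value is strictly smaller than the weight of its minimum multiway cut.
\end{enumerate}
\end{theorem}

Part~1 improves the robust bound $2-2/k$ when $k>400$. Part~2 shows that the answer to the first question above is $2$ in the limit. The last theorem extends the barrier to all robust algorithms. The problem $\mathrm{GapUSC}(C)$ in its statement is Uniform Sparsest Cut with gap $C$ (Definition~\ref{def:usc}).

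\begin{theorem}\label{thm:hard}
For every constant $\gamma\in[1,2)$ there are constants $k$ and $C$ with the following property. If there is a robust algorithm for $\gamma$-stable instances with $k$ terminals, then $\mathrm{GapUSC}(C)$ is solvable in polynomial time.
\end{theorem}

A recent preprint~\cite[Theorem~1.1]{USC} proves that $\mathrm{GapUSC}(C)$ is NP-hard for every constant $C>1$. Given that result, and assuming $\mathrm{P}\ne\mathrm{NP}$, robust algorithms need stability $2-o(1)$ as $k$ grows, while $\sqrt2$ suffices without robustness. This answers the second question. None of our proofs depends on~\cite{USC}.

\paragraph{Techniques.}
As in~\cite{MMV,AMM}, we use a fractional solution $x$ to modify the optimal cut at random, and we average the inequalities that stability imposes on the modified cuts. Those papers deduce that $x$ has a larger LP cost than the optimal cut $x^*$. An algorithm needs less than this: it is enough to compute, from $x$ alone, a hyperplane that separates $x$ from $x^*$. We show that a damped subgradient of the LP objective gives such a hyperplane, and we then apply the ellipsoid method. The separation property is a strict form of the Minty condition for variational inequalities. Anagnostides, Farina, Sandholm and Zhang~\cite{AFSZ} study the ellipsoid method under the general Minty condition; the classical method suffices in our strict case.

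\paragraph{Organization of material.}
Section~\ref{sec:prelim} sets up notation and two families of moves. Section~\ref{sec:alg} proves Theorem~\ref{thm:main}. Sections~\ref{sec:upper} and~\ref{sec:lower} prove the two parts of Theorem~\ref{thm:lp}, and Section~\ref{sec:hard} proves Theorem~\ref{thm:hard}. Section~\ref{sec:open} lists open problems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Labelings and stability}

Write $[k]=\{1,\dots,k\}$. A \emph{labeling} is a map $f:V\to[k]$ with $f(s_i)=i$ for all $i$. It defines the multiway cut $E(f)=\{(u,v)\in E:f(u)\ne f(v)\}$. Relative to a reference labeling $f^*$ with $E^*=E(f^*)$, we put
\[
\loss(f)=w(E(f)\setminus E^*),\qquad \gain(f)=w(E^*\setminus E(f)).
\]
The following reformulation of stability is standard~\cite{BL,MMV}.

\begin{lemma}\label{lem:stable}
An instance is $\gamma$-stable if and only if there is a labeling $f^*$ such that $\loss(f)>\gamma\cdot\gain(f)$ for every labeling $f\ne f^*$. In that case $E(f^*)$ is the optimal cut.
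\end{lemma}
\begin{proof}
The perturbation least favorable to $E^*$ multiplies exactly the weights of $E^*$ by $\gamma$. So stability means that
\begin{equation}\label{eq:sets}
w(E'\setminus E^*)>\gamma\cdot w(E^*\setminus E')\quad\text{for every multiway cut }E'\ne E^*.
\end{equation}
Suppose that \eqref{eq:sets} holds. Every component of $G-E^*$ contains a terminal, since otherwise we could restore an edge leaving that component. Hence exactly one labeling $f^*$ has $E(f^*)=E^*$, and \eqref{eq:sets} applies to $E(f)$ for all $f\ne f^*$.

Conversely, every multiway cut $E'\ne E^*$ contains some $E(f)$. If $f\ne f^*$, then \eqref{eq:sets} follows from $\loss(f)>\gamma\gain(f)$. If $f=f^*$, then its right side is zero and its left side is positive.
\end{proof}

\subsection{The CKR relaxation}

Let $\Delta_k=\{p\in\R^k_{\ge0}:\sum_lp_l=1\}$, with vertices $e_1,\dots,e_k$. For $p,q\in\Delta_k$ let $d(p,q)=\frac12\|p-q\|_1$. We will use that
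\[
\sum_l\min(p_l,q_l)=1-d(p,q)\qquad\text{and}\qquad |p_l-q_l|\le d(p,q)\ \text{ for all }l.
\]
The CKR relaxation minimizes $\LP(x)=\sum_{(u,v)\in E}w_{uv}\,d(x_u,x_v)$ over the polytope
\[
P=\{x=(x_u)_{u\in V}:\ x_u\in\Delta_k\text{ for all }u,\quad x_{s_i}=e_i\text{ for all }i\}.
\]
The integral points of $P$ correspond to labelings. We write $x^*$ for the point that corresponds to $f^*$.

\subsection{Moves}

Fix $x\in P$. A \emph{move} is a rule that computes a new label for each vertex $u$ from $f^*(u)$ and $x_u$. Moves appear only in the analysis. We use two families.
\begin{itemize}
\item The \emph{expansion move} $(l,r)$ gives label $l$ to every $u$ with $x_u(l)\ge r$.
\item The \emph{sink move} $(l,r)$ gives label $l$ to every $u$ with $x_u(f^*(u))<r$.
\end{itemize}
Here $l\in[k]$ and $r\in(0,1]$, and all other vertices keep their labels from $f^*$. Terminals never change labels, so each move produces a labeling. An expansion move is one step of the rounding of Kleinberg and Tardos~\cite{KT}. The two families are rules B and A of~\cite{AMM}, applied directly to $f^*$.

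Let $\mex$ be the measure on expansion moves that uses counting measure for $l$ and Lebesgue measure for $r$; its total mass is $k$. Let $\msi$ be the probability measure on sink moves with $l$ and $r$ uniform. A move \emph{flips} an edge $e$ if it cuts $e$ and $e\notin E^*$, or if it does not cut $e$ and $e\in E^*$. For a measure $\mu$ on moves, $\mu(e)$ denotes the measure of the moves that flip $e$.

Whenever we consider an edge $e=(u,v)$, we use the notation
\[
p=x_u,\quad q=x_v,\quad i=f^*(u),\quad j=f^*(v),\quad d=d(p,q).
\]
We also put $\theta=1-1/k$.

\begin{lemma}\label{lem:flip}
If $i=j$, then
\[
\mex(e)=2d-|p_i-q_i|,\qquad \msi(e)=\theta\,|p_i-q_i|.
\]
If $i\ne j$, then with $M=\max(p_i,q_j)$ and $M'=\min(p_i,q_j)$,
\[
\mex(e)\ge1-d,\qquad \msi(e)=1-M+\frac{M-M'}k=1-\theta M-\frac{M'}k.
\]
\end{lemma}
\begin{proof}
Let $i=j$. A move $(l,r)$ of either kind cuts $e$ exactly when $l\ne i$ and it acts on just one endpoint. For expansion moves this has measure $\sum_{l\ne i}|p_l-q_l|$. For sink moves it has measure $\theta|p_i-q_i|$.

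Let $i\ne j$. An expansion move with $r\le\min(p_l,q_l)$ gives label $l$ to both endpoints, and these moves have measure $1-d$. A sink move acts on both endpoints when $r>M$. It acts on exactly one when $M'<r\le M$, and it then flips $e$ if and only if $l$ is the label of the other endpoint.
\end{proof}

The next lemma is the averaging argument of~\cite{MMV}.

\begin{lemma}\label{lem:avg}
Suppose that the instance is $\gamma$-stable with optimal labeling $f^*$, and let $x\in P\setminus\{x^*\}$. Let $\mu$ be a finite measure on moves that produce labelings, with $\mu\ge c\,\mex$ for some $c>0$. Then
\[
\sum_{e\notin E^*}w_e\,\mu(e)-\gamma\sum_{e\in E^*}w_e\,\mu(e)>0.
\]
\end{lemma}
\begin{proof}
The left side is the integral of $\loss(f)-\gamma\gain(f)$ over the labelings $f$ produced by the moves. The integrand is zero for $f=f^*$ and positive otherwise. Since $x\ne x^*$, we have $x_u(l)>0$ for some $u$ and some $l\ne f^*(u)$. The expansion moves $(l,r)$ with $r\le x_u(l)$ have positive measure, and they change the label of $u$.
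\end{proof}

\section{An algorithm for $\gamma_k$-stable instances}\label{sec:alg}

In this section we prove Theorem~\ref{thm:main}. We first construct the separating hyperplane and then use it to find $x^*$.

\subsection{Separating a fractional solution from the optimum}

For $\gamma\in[\gamma_k,2]$, let $\kappa=(2-\gamma)\theta\in[0,1]$. For $x\in P$, define $F(x)\in\R^{V\times[k]}$ by
\begin{equation}\label{eq:F}
F(x)_{u,l}=\sum_{v:(u,v)\in E}w_{uv}\cdot\sgn\bigl(x_u(l)-x_v(l)\bigr)\cdot\bigl(1-\kappa\,x_v(l)\bigr),
\end{equation}
where $\sgn(0)=0$. For $\kappa=0$ this is a subgradient of $2\LP$ at $x$. For $\kappa>0$, a neighbor has less influence on coordinate $l$ when its own $l$-th coordinate is large. Note that $F$ does not depend on $f^*$.

\begin{lemma}\label{lem:sep}
Let $\gamma\in[\gamma_k,2]$, and suppose that the instance is $\gamma$-stable with optimal solution $x^*$. Then
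\[
\langle F(x),\,x-x^*\rangle>0\qquad\text{for every }x\in P\setminus\{x^*\}.
\]
\end{lemma}
\begin{proof}
Put $\lambda=2/\gamma-1\ge0$ and $\mu=\mex+\lambda\,\msi$. We need two relations between the parameters:
\begin{equation}\label{eq:params}
\gamma\lambda=2-\gamma,\qquad \kappa\le1-\lambda\theta.
\end{equation}
The first is the definition of $\lambda$. The second says that $(k-1)(2-\gamma)(1+\gamma)\le k\gamma$. This rearranges to $\gamma^2+\frac\gamma{k-1}\ge2$, which holds because $\gamma\ge\gamma_k$.

We split the inner product by edges: $\langle F(x),x-x^*\rangle=\sum_ew_eC_e$. For $e=(u,v)$, write $\sigma_l=\sgn(p_l-q_l)$. Then
\begin{align*}
C_e&=\sum_l\sigma_l\bigl[(1-\kappa q_l)p_l-(1-\kappa p_l)q_l\bigr]-\sigma_i(1-\kappa q_i)+\sigma_j(1-\kappa p_j)\\
&=2d-\sigma_i(1-\kappa q_i)+\sigma_j(1-\kappa p_j).
\end{align*}
By Lemma~\ref{lem:avg}, it suffices to prove that $C_e\ge\mu(e)$ for $e\notin E^*$ and that $C_e\ge-\gamma\mu(e)$ for $e\in E^*$.

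\medskip\noindent\textbf{Case $i=j$.} Here $C_e=2d-\kappa|p_i-q_i|$. By Lemma~\ref{lem:flip} and \eqref{eq:params},
\[
\mu(e)=2d-(1-\lambda\theta)|p_i-q_i|\le C_e.
\]

\noindent\textbf{Case $i\ne j$.} Both $1-\kappa q_i$ and $1-\kappa p_j$ are nonnegative, so
\begin{equation}\label{eq:Ce}
C_e\ge2d-(1-\kappa q_i)-(1-\kappa p_j)=-2(1-d)+\kappa(q_i+p_j).
\end{equation}
We have $p_i\le d+q_i$ and $q_j\le d+p_j$. The quantity $\theta M+M'/k$ is a convex combination of $p_i$ and $q_j$ in which both coefficients are at most $\theta$. Therefore
\[
\theta M+M'/k\le d+\theta(q_i+p_j).
\]
Lemma~\ref{lem:flip} and \eqref{eq:params} now give
\[
\gamma\mu(e)\ge\gamma(1-d)+(2-\gamma)\bigl(1-d-\theta(q_i+p_j)\bigr)=2(1-d)-\kappa(q_i+p_j).
\]
Together with \eqref{eq:Ce}, this shows that $C_e\ge-\gamma\mu(e)$.
\end{proof}

\subsection{Recovering the optimal cut}

The number $\gamma_k$ may be irrational. The next claim lets us replace it by a rational number. Let $W=w(E)$.

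\begin{claim}\label{cl:rational}
A $\gamma_k$-stable instance is $\gamma$-stable for every $\gamma\in[\gamma_k,\gamma_k+\frac1{4kW^2}]$.
\end{claim}
\begin{proof}
Let $f\ne f^*$, $A=\loss(f)$ and $B=\gain(f)$. These are nonnegative integers with $A+B\le W$ and $A>\gamma_kB$. Since $2/\gamma_k-\gamma_k=1/(k-1)$, we have
\[
(k-1)(A-\gamma_kB)(A+2B/\gamma_k)=(k-1)A^2+AB-2(k-1)B^2.
\]
The left side is positive and the right side is an integer, so both are at least $1$. Hence $A-\gamma_kB\ge\frac1{2kW}$, and $A-\gamma B\ge\frac1{2kW}-\frac1{4kW}>0$.
\end{proof}

A \emph{strong separation oracle} for a polyhedron $K\subseteq\R^N$ takes a rational point $y$. It either confirms that $y\in K$, or returns a vector $c$ with $\langle c,z\rangle<\langle c,y\rangle$ for all $z\in K$. We use the ellipsoid method in the following form.

\begin{theorem}[{Gr\"otschel, Lov\'asz and Schrijver~\cite[Theorem~6.4.1]{GLS}}]\label{thm:gls}
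There is a deterministic algorithm with the following guarantee. It receives $N$, $\varphi$ and a strong separation oracle for a polyhedron $K\subseteq\R^N$ that can be described by inequalities of encoding length at most $\varphi$ each. In time that is oracle-polynomial in $N$ and $\varphi$, it finds a point of $K$ or correctly asserts that $K=\emptyset$.
\end{theorem}

Our algorithm cannot recognize $x^*$ when it sees it. So it rejects every query, including $x^*$, and examines the queries afterwards (see Algorithm~\ref{alg:main}).

\begin{algorithm}[h]
\begin{enumerate}
\item Compute a rational $\gamma\in[\gamma_k,\gamma_k+\frac1{4kW^2}]$ by binary search, and define $F$ by \eqref{eq:F}.
\item Let $N=k|V|$, and let $\varphi=O(N)$ bound the encoding length of inequalities\\ in $N$ variables with coefficients in $\{0,\pm1\}$.
\item Run the algorithm of Theorem~\ref{thm:gls}, answering each query $y$ as follows:\\
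\quad if $y\notin P$, return the normal of an inequality of $P$ that $y$ violates;\\
\quad if $y\in P$, return $F(y)$ (or any fixed nonzero vector, if $F(y)=0$).
\item Return the cheapest labeling among the queries that are integral points of $P$.\\ If there is no such query, return any labeling.
\end{enumerate}
\caption{The algorithm for $\gamma_k$-stable instances of Multiway Cut}\label{alg:main}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The answers in step~3 are computable in polynomial time, and they form a valid oracle for the empty polyhedron. So on every input, step~3 ends in polynomial time with the assertion that the polyhedron is empty.

Suppose that the instance is $\gamma_k$-stable. By Claim~\ref{cl:rational} it is $\gamma$-stable, and $\gamma\le2$. The answer to any query $y\ne x^*$ is then also valid for the polyhedron $\{x^*\}$. This is clear for $y\notin P$, and for $y\in P$ it is Lemma~\ref{lem:sep}. The polyhedron $\{x^*\}$ is described by inequalities with coefficients in $\{0,\pm1\}$.

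If $x^*$ were never queried, the same run would be a run with a valid oracle for $\{x^*\}$, and its assertion would contradict Theorem~\ref{thm:gls}. Thus $x^*$ is queried. It is the unique cheapest labeling, so step~4 returns it.
\end{proof}

\section{Integrality of the CKR relaxation on stable instances}\label{sec:upper}

In this section we prove part~1 of Theorem~\ref{thm:lp}. Let $k\ge16$, $\tau=1/\sqrt k\le1/4$ and $\gamma=2-\tau/10$.

Expansion moves pay a factor $2$ when mass is shifted between two labels other than the optimal one. We reduce this factor with a third family of moves. If one of the two coordinates is large, the exponential clocks of Buchbinder, Naor and Schwartz~\cite{BNS} give a saving. If both are small, we save by shrinking them, and sink moves make up for the lost mass.

For a label $i$ and a point $p\in\Delta_k$, put $t=1-p_i$ and define $y=y(i,p)$ by
\[
y_l=p_l-\tau\min(p_l,\tau t)\qquad(l\ne i).
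\]
Write $|y|=\sum_{l\ne i}y_l$. Then
\begin{equation}\label{eq:y}
(1-\tau)p_l\le y_l\le p_l,\qquad y_l\ge p_l-t/k,\qquad |y|\le t.
\end{equation}
A \emph{clock move} draws independent exponential variables $Z_1,\dots,Z_k$ of rate $1$ and a uniform $r\in(0,1]$. For $y\ne0$, let $\chi(y)$ be the index $l$ with $y_l>0$ that minimizes $Z_l/y_l$, so that $\Pr[\chi(y)=l]=y_l/|y|$. A vertex $u$ with $y^u=y(f^*(u),x_u)$ receives label $\chi(y^u)$ if $|y^u|\ge r$, and otherwise keeps its label. Terminals have $y^u=0$ and keep their labels. Let $\mcl$ be the resulting probability measure, and put
\[
\nu=\tfrac45\,\mex+\tfrac35\,\msi+\tfrac15\,\mcl.
\]

\begin{claim}\label{cl:clock}
Consider two vertices with the same label in $f^*$ and with vectors $y\ne y'$. Let $y\vee y'$ be their coordinatewise maximum. A clock move gives the two vertices different labels with probability at most
\[
\bigl||y|-|y'|\bigr|+\sum_l|y_l-y'_l|\Bigl(1-\frac{\min(y_l,y'_l)}{|y\vee y'|}\Bigr).
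\]
\end{claim}
\begin{proof}
Exactly one of the vertices is relabeled with probability $\bigl||y|-|y'|\bigr|$. This settles the case in which $y$ or $y'$ is zero. Otherwise it remains to bound $\min(|y|,|y'|)\cdot\Pr[\chi(y)\ne\chi(y')]$.

Raise the coordinates of $y$ one at a time until we reach $y\vee y'$, and do the same for $y'$. Raising coordinate $l$ of the current vector $z$ by $\delta$ can change $\chi$ only by making it equal to $l$. This happens with probability
\[
\frac{z_l+\delta}{|z|+\delta}-\frac{z_l}{|z|}\le\frac\delta{|z|}\Bigl(1-\frac{z_l}{|z|}\Bigr).
\]
At this step $\delta=|y_l-y'_l|$, $z_l=\min(y_l,y'_l)$ and $\min(|y|,|y'|)\le|z|\le|y\vee y'|$. Each coordinate is raised in at most one of the two sequences, so a union bound gives the claim.
\end{proof}

\begin{lemma}\label{lem:uncut}
If $e\notin E^*$, then $\nu(e)\le\gamma d$.
\end{lemma}
\begin{proof}
Fix the common label $i$. For arbitrary $p,q\in\Delta_k$, let $D(p,q)$ be the $\nu$-measure of the moves that give different labels to two vertices with label $i$ placed at $p$ and $q$. The function $D$ is symmetric and satisfies the triangle inequality. We can pass from $p$ to $q$ by a sequence of transfers, each shifting some mass $\delta$ from one coordinate to another, with total mass $d(p,q)$. So it suffices to prove $D(p,q)\le\gamma\delta$ for a single transfer. Let $t=1-p_i$, $y=y(i,p)$ and $y'=y(i,q)$.

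\medskip\noindent\textbf{Case 1: the transfer involves coordinate $i$.} By symmetry, assume that $q_i=p_i-\delta$ and $q_l=p_l+\delta$. By Lemma~\ref{lem:flip}, expansion moves and sink moves each have measure at most $\delta$.

Coordinate $l$ of $y$ changes by at most $\delta$. Another coordinate $l'$ changes only if $p_{l'}>\tau t$, and then by at most $\tau^2\delta$. There are at most $1/\tau$ such coordinates. Thus $\|y-y'\|_1\le(1+\tau)\delta$, and by Claim~\ref{cl:clock} the clock moves have measure at most $2(1+\tau)\delta$. Hence
\[
D(p,q)\le\bigl(\tfrac95+\tfrac25\tau\bigr)\delta\le\gamma\delta.
\]

\noindent\textbf{Case 2: the transfer is between $l,l'\ne i$.} Now $t>0$ stays fixed. After subdividing the transfer, we may assume that $\delta\le t/2$, and that each of the two coordinates is either \emph{small} (at most $\tau t$ throughout) or \emph{large} (at least $\tau t$ throughout).

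Only $y_l$ and $y_{l'}$ change, in opposite directions. Call the amounts $\delta_l$ and $\delta_{l'}$; each equals $(1-\tau)\delta$ for a small coordinate and $\delta$ for a large one. Note that $|\delta_l-\delta_{l'}|+\delta_l+\delta_{l'}=2\max(\delta_l,\delta_{l'})$.

If both coordinates are small, Claim~\ref{cl:clock} gives the bound $2(1-\tau)\delta$. If $l$, say, is large, then $\min(y_l,y'_l)\ge(1-\tau)\tau t\ge\frac34\tau t$ and $|y\vee y'|\le t+\delta\le\frac32t$. The claim then gives the bound $(2-\tau/2)\delta$, which therefore holds in both situations. Expansion moves have measure $2\delta$ and sink moves have measure $0$. Hence
\[
D(p,q)\le\tfrac85\delta+\tfrac15(2-\tau/2)\delta=\gamma\delta.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:cut}
If $e\in E^*$, then $\nu(e)\ge1-d$.
\end{lemma}
\begin{proof}
Let $t_u=1-p_i$ and $t_v=1-q_j$, and assume without loss of generality that $t_u\ge t_v$. Then
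\[
1-d=\sum_l\min(p_l,q_l)\le p_j+t_v.
\]
A clock move flips $e$ if $|y^v|<r\le|y^u|$ and $\chi(y^u)=j$. By \eqref{eq:y},
\[
\mcl(e)\ge y^u_j-|y^v|\ge p_j-t_u/k-t_v.
\]
Lemma~\ref{lem:flip} gives $\msi(e)=t_v+(t_u-t_v)/k$. Therefore
\[
\mcl(e)+3\msi(e)\ge p_j+(2-1/k)t_v\ge1-d.
\]
Since also $\mex(e)\ge1-d$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lp}, part 1]
Let $x\in P\setminus\{x^*\}$, and write $d_e=d(x_u,x_v)$ for $e=(u,v)$. Lemmas~\ref{lem:avg}, \ref{lem:uncut} and~\ref{lem:cut} give
\[
0<\gamma\sum_{e\notin E^*}w_ed_e-\gamma\sum_{e\in E^*}w_e(1-d_e)=\gamma\bigl(\LP(x)-\LP(x^*)\bigr).
\]
So $x^*$ is the unique optimum of the relaxation. The robust algorithm is the one of~\cite{MMV}: it solves the relaxation, returns the solution if it is integral, and otherwise declares the instance unstable.
\end{proof}

\section{Stable instances with a fractional CKR optimum}\label{sec:lower}

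In this section we prove part~2 of Theorem~\ref{thm:lp}. Here and in Section~\ref{sec:hard} the terminals are $s_0,\dots,s_K$, where $K=k-1$, and the labels are $0,\dots,K$. We allow rational weights, which can be scaled to integers. Let $k\ge64$, and put
\[
m=\lfloor\sqrt k\rfloor,\qquad \rho=\frac m{K-m},\qquad \beta=\frac{m+1}{2m}+\rho.
\]
Since $m\ge\frac89\sqrt k$ and $K-m\ge\frac{55}{64}k$, we have $\beta-\frac12\le(\frac9{16}+\frac{64}{55})/\sqrt k<\frac7{4\sqrt k}$. Consequently
\begin{equation}\label{eq:beta}
1/\beta\ge2-4(\beta-\tfrac12)>2-7/\sqrt k.
\end{equation}

A \emph{random swap} chooses a uniform $m$-subset $S$ of $[K]$, a uniform $a\in S$ and a uniform $b\in[K]\setminus S$, and sets $S'=S\setminus\{a\}\cup\{b\}$. Given $R=S\cup\{b\}$, the pair $(S,S')$ is a uniform pair of distinct $m$-subsets of $R$. The next lemma applies to each $R$ the counting behind the integrality gap for uniform labeling in~\cite{KT}.

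\begin{lemma}\label{lem:swap}
For every map $h$ from the $m$-subsets of $[K]$ to $\{0,\dots,K\}$,
\[
\Pr[h(S)\in S]\le\frac{m+1}2\Pr[h(S)\ne h(S')]+\rho\Pr[h(S)\ne0].
\]
\end{lemma}
\begin{proof}
Call $R$ \emph{mixed} if $h$ is not constant on its $m+1$ subsets of size $m$. If $R$ is mixed, at least $m$ of the $\binom{m+1}2$ pairs of these subsets get different values. Hence
\[
\Pr[R\text{ is mixed}]\le\frac{m+1}2\Pr[h(S)\ne h(S')].
\]
Now condition on a set $R$ that is not mixed, and let $l$ be the common value. If $l\notin R$, then $h(S)\notin S$. If $l\in R$, then $h(S)\in S$ has conditional probability $m/(m+1)$, and $h(S)=b$ has conditional probability $1/(m+1)$. Thus
\[
\Pr[h(S)\in S\text{ and $R$ is not mixed}]\le m\Pr[h(S)=b]\le\frac m{K-m}\Pr[h(S)\ne0].
\]
The last step holds because, given $S$, the element $b$ is uniform among $K-m$ nonzero labels.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lp}, part 2]
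Let $\gamma=2-7/\sqrt k$. By \eqref{eq:beta}, there is a rational $\alpha$ with $\beta<\alpha<1/\gamma$. The non-terminal vertices are the $m$-subsets of $[K]$. With $\pi=1/\binom Km$, the edges are as follows.
\begin{itemize}
\item Each $S$ is joined to $s_l$ with weight $\alpha\pi$, for every $l\in S$.
\item Each $S$ is joined to $s_0$ with weight $\rho\pi$.
\item A pair of sets is joined with weight $\frac{m+1}2$ times the probability that a random swap produces that unordered pair.
\end{itemize}
Let $f^*$ give label $0$ to all non-terminals. For any labeling $f$, we have $\gain(f)=\alpha\Pr[f(S)\in S]$, and $\loss(f)$ is the right side of Lemma~\ref{lem:swap} with $h=f$. So $\loss(f)\ge\gain(f)/\alpha$. Moreover, $\loss(f)>0$ for $f\ne f^*$, because an edge to $s_0$ is cut. Since $1/\alpha>\gamma$, the instance is $\gamma$-stable with optimum $f^*$.

Now let $x_S$ be the uniform distribution on $S$. Edges of the three kinds have lengths $1-1/m$, $1$ and $1/m$, respectively. Under $x^*$ their lengths are $1$, $0$ and $0$. Therefore
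\[
\LP(x)-\LP(x^*)=-\alpha+\rho+\frac{m+1}{2m}=\beta-\alpha<0.\qedhere
\]
\end{proof}

\section{Hardness for robust algorithms}\label{sec:hard}

In this section we prove Theorem~\ref{thm:hard}. Consider a graph $H$ with vertex set $U$ and nonnegative rational capacities $c(z,z')$. For $A\subseteq U$, let $\capa(A)$ be the capacity of the edges leaving $A$, and let $\vol(A)=|A|/|U|$.

\begin{definition}[$\mathrm{GapUSC}(C)$]\label{def:usc}
Given $H$, distinguish between the following two cases.
\begin{itemize}
\item YES: some $A$ with $\emptyset\ne A\ne U$ has $\capa(A)\le\vol(A)(1-\vol(A))$.
\item NO: every $A\subseteq U$ has $\capa(A)\ge C\vol(A)(1-\vol(A))$.
\end{itemize}
\end{definition}

Sparsest Cut was first used against robust algorithms in~\cite{MMV}, for Max Cut. Our reduction attaches a tuple of vertices of $H$ to each element of each set $S$ in the previous construction. A sparse cut can then single out one element of $S$, in the spirit of the reduction of Raghavendra and Steurer~\cite{RS} from Small-Set Expansion to Unique Games.

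\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Choose $k\ge64$ with $2-7/\sqrt k\ge\gamma$, and take $m,\rho,\beta$ from Section~\ref{sec:lower}. Choose an integer $L$ with $2^L\ge2m$, and rationals $\alpha$ and $\eta\in(0,1)$ with
\[
\beta+2\eta L<\alpha<1/\gamma.
\]
Put $C=(m+1)/\eta$. All these parameters depend only on $\gamma$.

\medskip\noindent\textbf{Construction.} A non-terminal vertex is a pair $(S,\omega)$. Here $S$ is an $m$-subset of $[K]$, and $\omega$ assigns a \emph{tag} $\omega_l\in U^L$ to every $l\in S$. Thus $\omega$ has $mL$ \emph{positions}, each holding a vertex of $H$. Let $1/\pi=\binom Km|U|^{mL}$ be the number of non-terminals; it is polynomial in $|U|$. There are three kinds of edges.
\begin{itemize}
\item \emph{Terminal edges.} The vertex $(S,\omega)$ is joined to $s_l$ with weight $\alpha\pi$ for every $l\in S$, and to $s_0$ with weight $\rho\pi$.
\item \emph{Swap edges.} Draw a random swap $(S,a,b,S')$ and a uniform $\omega$. Obtain $\omega'$ by giving $b$ the tag of $a$ and keeping the other tags. A pair of vertices is joined with weight $\frac{m+1}2$ times the probability that it equals $\{(S,\omega),(S',\omega')\}$.
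\item \emph{Walk edges.} Suppose that $\omega$ and $\omega'$ differ in exactly one position, where they hold $z$ and $z'$. Then $(S,\omega)$ and $(S,\omega')$ are joined with weight $\eta\pi|U|\,c(z,z')$.
\end{itemize}
Edges of weight zero are omitted. Fixing $S$ and all positions but one leaves a copy of $H$, and $\pi|U|$ is the probability of each such fixing. As before, $f^*$ gives label $0$ to all non-terminals. For every labeling $f$,
\[
\gain(f)=\alpha\Pr[f(S,\omega)\in S].
\]

\noindent\textbf{In the NO case, the instance is $\gamma$-stable with optimum $f^*$.} Fix a labeling $f$. For each $S$, let $\xi_S$ be the probability that $f(S,\omega)\ne f(S,\omega'')$ for independent uniform $\omega,\omega''$. If $I_l(\omega)$ is the indicator of $f(S,\omega)=l$, then $\xi_S=\sum_l\Var(I_l)$.

The Efron--Stein inequality~\cite[Theorem~3.1]{BLM} states that the variance of a function of independent variables is at most the sum, over the variables, of its expected variance in that variable with the others fixed. When all positions but one are fixed, $I_l$ is the indicator of a set $A\subseteq U$. Its variance is then $\vol(A)(1-\vol(A))\le\capa(A)/C$. Each walk edge cut by $f$ is counted for exactly two labels $l$. Summing over labels and positions and averaging over $S$, we find that the cut walk edges have weight at least
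\begin{equation}\label{eq:walk}
\frac{\eta C}2\,\E[\xi_S]=\frac{m+1}2\,\E[\xi_S].
\end{equation}

Next, draw a uniform $\omega^S$ independently for each $S$, apply Lemma~\ref{lem:swap} to $h(S)=f(S,\omega^S)$, and take expectations. With $\omega''$ a fresh uniform assignment of tags to $S'$, we get
\[
\frac{\gain(f)}\alpha\le\frac{m+1}2\Pr[f(S,\omega)\ne f(S',\omega'')]+\rho\Pr[f(S,\omega)\ne0].
\]
The second endpoint $(S',\omega')$ of a random swap edge is a uniform non-terminal. Hence
\[
\Pr[f(S,\omega)\ne f(S',\omega'')]\le\Pr[f(S,\omega)\ne f(S',\omega')]+\E[\xi_S].
\]
By \eqref{eq:walk}, it follows that $\gain(f)/\alpha$ is at most the total weight of the cut swap edges, the cut walk edges and the cut edges at $s_0$. This total is $\loss(f)$. Since $1/\alpha>\gamma$ and $\loss(f)>0$ for $f\ne f^*$, Lemma~\ref{lem:stable} gives stability.

\medskip\noindent\textbf{In the YES case, $E(f^*)$ is not optimal.} Passing to the complement if necessary, we have a set $A$ with $0<\vol(A)\le1/2$ and $\capa(A)\le\vol(A)$. Call a tag \emph{marked} if it lies in $A^L$. A uniform tag is marked with probability $\zeta=\vol(A)^L\le1/(2m)$.

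Let $f(S,\omega)=l$ if $l$ is the only element of $S$ with a marked tag. If no element or several elements have marked tags, let $f(S,\omega)=0$. The probability of a nonzero label is
\[
Q=m\zeta(1-\zeta)^{m-1}\ge m\zeta/2>0,
\]
and $\gain(f)=\alpha Q$. The loss has three parts.
\begin{itemize}
\item The cut edges at $s_0$ have weight $\rho Q$.
\item A swap edge is cut exactly when $f(S,\omega)=a$. These edges have weight $\frac{m+1}2\cdot\frac Qm$.
\item A walk edge is cut only if it changes whether some tag is marked. For that, the other $L-1$ positions of the tag must lie in $A$, and the edge of $H$ must leave $A$. These edges have weight at most $\eta mL\vol(A)^{L-1}\capa(A)\le\eta mL\zeta\le2\eta LQ$.
\end{itemize}
So $\loss(f)\le(\beta+2\eta L)Q<\gain(f)$, and $E(f)$ is cheaper than $E(f^*)$.

\medskip
A robust algorithm must return $E(f^*)$ in the NO case, and it cannot return $E(f^*)$ in the YES case. It therefore solves $\mathrm{GapUSC}(C)$.
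\end{proof}

Theorem~1.1 of~\cite{USC} states that, for every fixed $C>1$, it is NP-hard to distinguish $\Phi\le a$ from $\Phi>Ca$. Here $a>0$ is a rational threshold given with the graph, and $\Phi$ is the minimum of $\capa(A)/(|A|\,|U\setminus A|)$ over nonempty proper subsets $A$. Dividing all capacities by $a|U|^2$ turns this problem into $\mathrm{GapUSC}(C)$.

\begin{corollary}[{\cite{USC}} + Theorem~\ref{thm:hard}]
Unless $\mathrm P=\mathrm{NP}$, for every constant $\gamma\in[1,2)$ there is a constant $k$ for which no robust algorithm solves $\gamma$-stable instances of Multiway Cut with $k$ terminals.
\end{corollary}

\section{Open problems}\label{sec:open}

\begin{enumerate}
\item Is $\sqrt2$ the right threshold for non-robust algorithms? We have no hardness result for them. The reduction of Section~\ref{sec:hard} does not give one, since its stable instances have a known optimum.
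\item The algorithm of~\cite{AMM} extends to weakly stable instances. Our proof of Lemma~\ref{lem:sep} does not, because it applies stability to labelings close to $f^*$. Can weakly stable instances be handled for some constant below $2$?
\item Theorem~\ref{thm:lp} leaves open the constant in $2-\Theta(1/\sqrt k)$, as well as the exact integrality threshold for small $k$.
\end{enumerate}

\end{document}
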